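\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The Joseph ideal and the classification of higher-spin algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The quotient $A$ of the enveloping algebra of a simple Lie algebra $\g$ by the Joseph ideal is the sum of the Cartan powers of the adjoint representation. For $\g=\mathfrak{so}(D+1)$ it is the Eastwood--Vasiliev higher-spin algebra of $AdS_D$. For $\g$ not of type $A$ or $G_2$, we classify the simple Lie algebras which contain $\g$ and decompose into these Cartan powers with finite multiplicities, at least one power being of order two or more. They are the special linear, orthogonal and symplectic matrix algebras over $A$. Hence the known Chan--Paton extensions exhaust the simple higher-spin algebras of totally symmetric bosonic fields for $D=4$ and all $D\ge6$. In multiplicity one this proves a conjecture of Boulanger, Ponomarev, Skvortsov and Taronna, and settles the case of $AdS_6$, which they left open.
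\end{abstract}

\noindent\textbf{MSC 2020:} 17B65, 17B35, 17B08, 81R10

\noindent\textbf{Keywords:} higher-spin algebra, Joseph ideal, Cartan product, minimal nilpotent orbit, Jacobi identity

\tableofcontents

\section{Introduction}

Higher-spin symmetry links conformal geometry, gauge theory and the theory of enveloping algebras. The conserved charges of a totally symmetric massless field of spin $k+1$ on $AdS_D$ are labelled by traceless tensors with two rows of length $k$. These tensors form the $k$-th Cartan power $V_k$ of the adjoint representation of $\mathfrak{so}(D+1)$. The symmetry algebra of a theory of such fields which includes gravity is therefore a Lie algebra containing $\mathfrak{so}(D+1)$ and built from the modules $V_k$. This article is concerned with finding all such Lie algebras.

The basic example is associative. For a simple Lie algebra $\g$ not of type $A$, the quotient $A$ of $\mathcal U(\g)$ by the Joseph ideal \cite{Jo} contains each $V_k$ once. In the orthogonal case $A$ is the algebra of symmetries of the Laplace operator \cite{Ea} and the gauge algebra of Vasiliev's equations \cite{Va1}; see also \cite{JM}. Matrices over $A$ give three series of further examples, called Chan--Paton extensions \cite{KV,Va1,Va2}. In \cite{KV} it was argued that these series and their super versions give all higher-spin symmetries in four dimensions.

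Uniqueness was first studied for $AdS_4$ in \cite{FV}. In \cite{BPST} the Jacobi identity was analysed in general dimension, for algebras with a non-degenerate invariant form in which each spin occurs at most once. For $D\ge7$ it was solved under the simplifying assumption that it already holds on tensors with traces. The authors conjectured that this assumption is not restrictive, and the case $D=6$ remained open. The related results of \cite{MZ,AD} concern correlation functions of unitary conformal field theories with a unique stress tensor.

We prove that, for $\g$ not of type $A$ or $G_2$, the three series contain every simple Lie algebra of this kind with finite multiplicities and a generator of spin greater than two. No invariant form, unitarity or ansatz for the bracket is assumed, and several fields of spin two are allowed. The result can be compared with the description of root graded Lie algebras in \cite{BM}, where only $V_0$ and $V_1$ occur. The case $D=5$, which is of type $A$, is not covered.

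The parameter of the Joseph ideal can be found by reducing one tensor in $\otimes^3\g$ in two ways \cite{ESS}. Here we compare the three ways of reducing $V_a\otimes V_b\otimes V_c$ through Cartan powers. For large $c$, and in the components we need, all linear relations between them come from the associativity of $A$. This is enough to reconstruct an associative product from the Lie bracket. Our main tool is the quadratic Casimir operator, which acts on a product through pairs of factors and separates the Cartan product from the trace terms. That technique goes back to Kostant; for Cartan powers of the adjoint representation see \cite[Section 4]{CSS}.

Section \ref{prelim} fixes notation. Section \ref{two} describes the equivariant maps $V_a\otimes V_b\to V_s$. The linear relations are determined in Theorem \ref{crossing} of Section \ref{jacobi}. Section \ref{class} contains the classification, Theorem \ref{main}. In Section \ref{ads} we deduce the conjecture of \cite{BPST} and indicate what remains open.

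\section{Preliminaries and Conventions}\label{prelim}

We work over $\C$. The Lie algebra $\g$ is simple and not of type $A$ or $G_2$, and $\mathfrak{so}(5)$ is counted as type $C$. The invariant form $\la\cdot,\cdot\ra$ gives the highest root $\theta$ square length $2$, and $z_i,z^i$ are dual bases of $\g$. On the irreducible module $V_k$ of highest weight $k\theta$, the Casimir operator $C=\sum z_iz^i$ has eigenvalue
\[\kappa_k=2k(k+h^\vee-1),\]
where $h^\vee$ is the dual Coxeter number. The module $S^2\g$ has a constituent which is none of the $V_k$.

Let $\cO\subset\g$ be the minimal nilpotent orbit. Its elements satisfy
\begin{equation}\label{extremal}
[\xi,[z,\xi]]=2\la z,\xi\ra\xi\qquad(\xi\in\cO,\ z\in\g).
\end{equation}
The quotient of $S(\g)$ by the ideal of $\cO$ is the domain $\bigoplus V_k$. Its multiplication, the Cartan product, is written by juxtaposition. Since $\kappa_2-2\kappa_1=4$, we have
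\begin{equation}\label{kostant}
\sum_i[z_i,\xi][z^i,\eta]=2\xi\eta\quad\mbox{in }V_2.
\end{equation}
The powers $\xi^k$ with $\xi\in\cO$ span $V_k$. A functional $\phi\in V_k^*$ defines the polynomial $\phi(z^k)$ on $\g$. These polynomials are spanned by the $\la\zeta,z\ra^k$ with $\zeta\in\cO$, and restriction identifies them with $\C[\cO]_k$. For any homogeneous polynomial $p$ of degree $k$, we write $p(v_1\cdots v_k)$ for the associated symmetric multilinear form.

Let $A$ be the quotient of $\mathcal U(\g)$ by the Joseph ideal, with product $\star$. It is a simple algebra, its associated graded algebra is $\bigoplus V_k$, and the principal anti-automorphism descends to it; see \cite{Jo,Ga} and \cite[Section 3]{AB}. We identify $A=\bigoplus V_k$ as a $\g$-module, so that $\xi^k=\xi\star\cdots\star\xi$ for $\xi\in\cO$. The anti-automorphism is $(-1)^k$ on $V_k$. Denoting the component in $V_s$ by a subscript, we get
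\begin{equation}\label{parity}
(v\star u)_s=(-1)^{a+b-s}(u\star v)_s\qquad(u\in V_a,\ v\in V_b).
\end{equation}
For an associative algebra $B$, the commutator in $A\otimes B$ is therefore
\begin{equation}\label{comm}
[u\otimes m,v\otimes m']=\sum_s(u\star v)_s\otimes\bigl(mm'-(-1)^{a+b-s}m'm\bigr).
\end{equation}
For $\g=\mathfrak{sp}(W)$ we have $V_k=S^{2k}W$, and $A$ is the even part of the Weyl algebra. Its product is given by $\exp(u)\star\exp(v)=\exp((u,v))\exp(u+v)$ for $u,v\in W$, with a suitably scaled symplectic form.

Let $\s=\mathrm{span}(e,h,f)$ be the $\mathfrak{sl}(2)$ of $\theta$, viewed as $2\times2$ matrices, and let $\m$ be its centralizer. The eigenspaces of $\ad h$ are $\g_{-2},\dots,\g_2$, and
\[\g=\s\oplus\p\oplus\m,\qquad \p=\g_1\oplus\g_{-1}\cong\C^2\otimes\g_1 .\]
In particular all $2\times2$ matrices act on $\p$. The $\m$-module $\g_1$ is irreducible, and its centralizer in $\g$ is $\C e$. Outside type $C$, the algebra $\C[\g_1]^\m$ is generated by one quartic \cite{SK}, and $\s$ is a corner of a subalgebra $\mathfrak{sl}(3)$ whose rank one matrices lie in $\cO$.

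\begin{definition}
A higher-spin algebra over $\g$ is a Lie algebra $L\supset\g$ which decomposes under $\g$ as $L=\bigoplus_{k\ge0}L_k$, with $L_k=V_k\otimes M_k$ and $\dim M_k<\infty$.
\end{definition}

Let $B$ be a finite dimensional unital algebra with involution, with symmetric and skew parts $B^\pm$. The skew elements of $A\otimes B$ form the Lie algebra
\[\bigoplus_{k\ \mathrm{odd}}V_k\otimes B^+\ \oplus\bigoplus_{k\ \mathrm{even}}V_k\otimes B^-,\]
which contains $\g=\g\otimes1$. Let $L(B)$ be the subalgebra generated by the terms with $k\ge1$. If $B$ is simple as an algebra with involution, it is $\mathrm{Mat}_N\oplus\mathrm{Mat}_N^{op}$ with the exchange involution, $\mathrm{Mat}_N$ with the orthogonal one, or $\mathrm{Mat}_{2N}$ with the symplectic one. We denote $L(B)$ in these cases by
\begin{equation}\label{list}
\mathfrak{sl}_N(A),\qquad\mathfrak o_N(A),\qquad\mathfrak{sp}_{2N}(A)\qquad(N\ge1).
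\end{equation}

\section{The tensor product of two Cartan powers}\label{two}

Put $\cH_a^{s,b}=\Hom_\g(V_a\otimes V_b,V_s)$, and let $\ell_a^{s,b}$ be its element $u\otimes v\mapsto(u\star v)_s$.

\begin{theorem}\label{nonzero}
If $|a-b|\le s\le a+b$, then $\ell_a^{s,b}\ne0$. Otherwise $\cH_a^{s,b}=0$. For $a\le1$ we have $\dim\cH_a^{s,b}\le1$.
\end{theorem}

In type $C$ each non-zero $\cH_a^{s,b}$ is spanned by the $(a+b-s)$-fold contraction, and the theorem follows from the formula for $\star$. We exclude that type in the rest of this section.

We view $V_a^*\otimes V_b^*$ as a space of functions of $(\xi,\eta)\in\cO\times\cO$. Let $\cC$ be the sum of its submodules which are isomorphic to some $V_s$. In this section and the next we write
\[X=\xi_\s,\qquad Y=\eta_\s,\qquad x=\la e,\xi\ra,\qquad y=\la e,\eta\ra .\]
For orthogonal $\g$, part (ii) below corresponds to the list of cubic vertices in \cite{BPS}.

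\begin{lemma}\label{inv}
(i) The map $\xi\mapsto X$ from $\cO$ to $\s$ is onto, and $\C[\cO]^\m=\C[X]$.

(ii) The space $\cC$ consists of the functions
\begin{equation}\label{formC}
\sum_{j+l\le\min(a,b)}\la\xi,\eta\ra^l\,\phi_{jl}\bigl(\xi^{a-j-l}\eta^{b-j-l}[\xi,\eta]^j\bigr),\qquad\phi_{jl}\in V^*_{a+b-j-2l}.
\end{equation}
\end{lemma}
\begin{proof}
Surjectivity already holds inside $\mathfrak{sl}(3)$. On the open set $x\ne0$ we can write uniquely $\xi=x\exp(t\ad e)\exp(\ad v)f$ with $v\in\g_1$. Then
\[X=x\bigl(f+th+(q(v)-t^2)e\bigr)\]
for an invariant quartic $q$, which is non-zero by surjectivity. The invariants on this open set are thus $\C[x^{\pm1},t,q]=\C[X][x^{-1}]$. Surjectivity excludes poles along $x=0$, which proves (i).

Elements of $\cH_a^{s,b}$ are invariant functions of $(\xi,\eta,\zeta)\in\cO^3$ of degrees $(a,b,s)$. The orbit of $\C^*e\times\C^*f$ is dense in $\cO^2$, so such a function is determined by its restriction to $(e,f,\zeta)$. By (i) it is a combination of the monomials
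\[\la\xi,\eta\ra^l\la\zeta,\xi\ra^{a-j-l}\la\zeta,\eta\ra^{b-j-l}\la\zeta,[\xi,\eta]\ra^j,\qquad s=a+b-j-2l,\]
in which only the exponent $l$ might be negative. For $\xi=E_{12}$ and $\eta=E_{23}$ in $\mathfrak{sl}(3)$, the first pairing vanishes and the other three are algebraically independent functions of $\zeta$. Hence $l\ge0$, and (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonzero}]
The last two statements follow from the list of monomials. For the first, take $\xi,\eta\in\cO$ with $\la\xi,\eta\ra=0$. Equation \eqref{extremal} gives, in $A$,
\begin{align*}
[z,\xi^a]&=a\,\xi^{a-1}\star\bigl([z,\xi]-(a-1)\la z,\xi\ra\bigr),\\
[z,\eta^b]&=b\,\bigl([z,\eta]+(b-1)\la z,\eta\ra\bigr)\star\eta^{b-1}.
\end{align*}
Applying $C$ to $\xi\star\eta=\xi\eta+\frac12[\xi,\eta]$ gives
\[\sum_i[z_i,\xi]\star[z^i,\eta]=2\xi\star\eta-(1+h^\vee/2)[\xi,\eta].\]
The Leibniz rule now yields
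\[(C-\kappa_{a+b})(\xi^a\star\eta^b)=-ab(2a+2b-2+h^\vee)\,\xi^{a-1}\star[\xi,\eta]\star\eta^{b-1}.\]
Put $w_j=E_{12}^{a-j}\star E_{13}^j\star E_{23}^{b-j}$. Apply the last formula to $\xi=E_{12}+tE_{13}$ and $\eta=E_{23}$, with $b-j$ in place of $b$. The coefficient of $t^j$ shows that $(C-\kappa_{a+b-j})w_j$ is a non-zero multiple of $w_{j+1}$ for $j<\min(a,b)$. So each $w_j$ with $j\le\min(a,b)$ is obtained from $w_0$ by a polynomial in $C$. Its leading term in $V_{a+b-j}$ is non-zero, and hence $(w_0)_{a+b-j}\ne0$. This proves the claim for $s\ge\max(a,b)$.

The projection $A\to V_0$ vanishes on $[\g,A]=[A,A]$, so it is a trace. Its bilinear form is non-degenerate because $A$ is simple, and the $V_k$ are mutually orthogonal. Therefore $\ell_a^{s,b}\ne0$ if and only if $(V_a\star V_b\star V_s)_0\ne0$. This condition is cyclically symmetric, so we may assume that $s$ is the largest index.
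\end{proof}

\section{The Jacobi identity}\label{jacobi}

Fix $a,b,c,d$ and consider the spaces
\[\mathcal S=\bigoplus_s\cH_s^{d,c}\otimes\cH_a^{s,b},\qquad
\mathcal T=\bigoplus_k\cH_a^{d,k}\otimes\cH_b^{k,c},\qquad
\mathcal U=\bigoplus_k\cH_b^{d,k}\otimes\cH_a^{k,c}.\]
A tensor $P\otimes Q$ in these spaces sends $u\otimes v\otimes w\in V_a\otimes V_b\otimes V_c$ to
\[P(Q(u,v),w),\qquad P(u,Q(v,w)),\qquad P(v,Q(u,w))\]
respectively. By complete reducibility, this embeds each of the three spaces in $\Hom_\g(V_a\otimes V_b\otimes V_c,V_d)$. The Jacobi identity leads to the linear equation $S=T-U$. Let $\Sigma\subset\mathcal S\oplus\mathcal T\oplus\mathcal U$ be its space of solutions.

\begin{theorem}\label{crossing}
Let $a,b\ge2$ and $|c-d|\le1$. If $c$ is sufficiently large in terms of $a$ and $b$, then $\Sigma$ consists of the triples with components
\begin{align*}
S_s&=\bigl(\alpha-(-1)^{a+b-s}\beta\bigr)\,\ell_s^{d,c}\otimes\ell_a^{s,b},\\
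T_k&=\bigl(\alpha+(-1)^{b+c-k}\gamma\bigr)\,\ell_a^{d,k}\otimes\ell_b^{k,c},\\
U_k&=\bigl(\beta+(-1)^{b+k-d}\gamma\bigr)\,\ell_b^{d,k}\otimes\ell_a^{k,c},
\end{align*}
where $\alpha,\beta,\gamma\in\C$.
\end{theorem}

By \eqref{parity}, these solutions express the associativity of $u\star v\star w$, $v\star u\star w$ and $u\star w\star v$. By Theorem \ref{nonzero} they form a three-dimensional space. It remains to prove $\dim\Sigma\le3$.

\subsection{The case of $\mathfrak{sp}(W)$}

Here every component is a scalar multiple of $\ell\otimes\ell$. We label the scalars $S_i,T_l,U_j$ by the number of contractions in the inner product, and put $q=a+b+c-d$. Evaluate $S=T-U$ on powers of $u_1,u_2,u_3\in W$ and pair with a power of $u_4$. The six pairings of these vectors are algebraically independent, since $\dim W\ge4$. The coefficient of $(u_1,u_2)^i(u_1,u_3)^j(u_2,u_3)^l$ gives
\[S_i=T_l-(-1)^iU_j\qquad(i+j+l=q,\quad i+j\le2a,\quad i+l\le2b).\]
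The equations with $i=0$ say that $U_{q-l}=T_l-S_0$ for all $l$ which occur. Those with $i=1$ then say that $T_{l+1}=S_0+S_1-T_l$. Thus $S_0$, $S_1$ and one $T_l$ determine the solution.

\subsection{The orthogonal and exceptional cases}

Put $n=a+b$. Let $E\subset V_a^*\otimes V_b^*$ be the space of polynomials in $(X,Y)$ of bidegree $(a,b)$, and let $E_\delta$ be its subspace of $h$-weight $2\delta$. Choose an orthonormal basis $s_i$ of $\s$, with coordinates $X_i,Y_i$. As matrices, $s_is_j+s_js_i=\delta_{ij}$. For $t\in E$ define the matrix valued polynomial
\[\cD t=\sum_{i,j}s_j\,h\,s_i\,\frac{\partial^2t}{\partial X_i\partial Y_j}.\]
For an equivariant map $\Phi:V_a\otimes V_b\otimes V_c\to V_d$, let $\sigma(\Phi)(\xi,\eta)$ be the coefficient of the highest weight vector $e^d$ in $\Phi(\xi^a,\eta^b,e^c)$. Clearly $\sigma(\mathcal S)\subset\cC$.

The next lemma is a form of the first order expansion of the fusion matrix \cite{EV}. The recursion in its proof is that of \cite{ABRR}.

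\begin{lemma}\label{fusion}
There are injective linear maps $T\mapsto t$ and $U\mapsto t'$ from $\mathcal T$ and $\mathcal U$ to $E_{c-d}$ such that, as $c\to\infty$,
\[\sigma(T)=\bigl(1+c^{-1}J+O(c^{-2})\bigr)t,\qquad\sigma(U)=\bigl(1+c^{-1}J'+O(c^{-2})\bigr)t'.\]
The linear maps $J,J':E\to V_a^*\otimes V_b^*$ do not depend on $c$, and
\[Jt-J't\equiv\la(\cD t)\xi_\p,\eta_\p\ra\pmod E.\]
\end{lemma}
\begin{proof}
Let $T=P\otimes Q$ pass through $V_k$. Write $\sigma(T)=\sum_{i=0}^{4b}F_i$, where the bilinear form $F_i$ on $V_a\times V_b$ is the contribution of the vectors of $h$-weight $2k-i$ in $V_k$. We put $t=F_0$. This is the coefficient of $e^d$ in $P(\xi^a,e^k)$ times that of $e^k$ in $Q(\eta^b,e^c)$. By Lemma \ref{inv} and its proof, these two factors are polynomials in $X$ and in $Y$ which determine $P$ and $Q$. Their weights determine $k$. Hence $T\mapsto t$ is injective.

Let $e_j$ be a basis of $\g_1\oplus\g_2$, with $e_j$ of degree $|j|$, and let $f_j$ be the dual basis of $\g_{-1}\oplus\g_{-2}$. On $V_k$ we have
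\[\kappa_k=C_\m+\tfrac12h^2+(h^\vee-1)h+2\sum_jf_je_j.\]
The vector $e^c$ is killed by $\m$ and by the $e_j$, and the coefficient of $e^d$ vanishes on $f_jV_d$. Inserting the identity between $P$ and $Q$ therefore gives
\[F_i\bigl(u,\,(i(2k+h^\vee-1-i/2)-C_\m)v\bigr)=-2\sum_jF_{i-|j|}(f_ju,e_jv).\]
Since $|k-c|\le b$, it follows that $F_i=O(c^{-2})$ for $i\ge3$, and that the expansion holds with
\[(Jt)(u,v)=-\sum_{|j|=1}t(f_ju,e_jv)-\tfrac12t(fu,ev).\]
The last term lies in $E$. For $U$ the same argument applies, with $e_j$ and $f_j$ interchanged in the result.

It suffices to check the congruence for $t=\la s,X\ra^a\la s',Y\ra^b$ with $s,s'\in\s$. Modulo $E$, the difference $Jt-J't$ is then $ab\la s,X\ra^{a-1}\la s',Y\ra^{b-1}$ times
\[\la[s,\xi]_{-1},[s',\eta]_1\ra-\la[s,\xi]_1,[s',\eta]_{-1}\ra=-\la hs\,\xi_\p,s'\eta_\p\ra=\la s'hs\,\xi_\p,\eta_\p\ra.\qedhere\]
\end{proof}

We test membership of $\cC$ on an abelian subalgebra. Let $\g'=\g$ in the orthogonal case. In $F_4,E_6,E_7,E_8$, let $\g'$ be the standard subalgebra $\mathfrak{so}(9)$, $\mathfrak{so}(10)$, $\mathfrak{so}(12)$, $\mathfrak{so}(16)$ respectively. Then
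\[\g'=\mathfrak{so}(r+2)=\fa^-\oplus\mathfrak{co}(r)\oplus\fa,\qquad r\ge5,\]
where $\fa\cong\C^r$ is the space of translations. Its non-zero null vectors lie in $\cO$. In the usual coordinates, any two roots of $\g$ with sum $2\epsilon_1$ are weights of $\fa$. So equation \eqref{kostant}, for root vectors of $\epsilon_1\pm\epsilon_2$, reads the same in $\g$ as in $\g'$. It says that the invariant quadric in $S^2\fa$ vanishes in $V_2$. Consequently every $\phi\in V_k^*$ restricts to a harmonic polynomial on $\fa$.

After conjugating $\g'$ and $\fa$, we may assume the following for an orthonormal basis $b_0,\dots,b_{r+1}$ of $\C^{r+2}$. The algebra $\s$ consists of the self-dual bivectors in $b_0,\dots,b_3$, and
\[\fa=(b_0+\sqrt{-1}\,b_{r+1})\wedge\mathrm{span}(b_1,\dots,b_r).\]
For a suitable scaling of the product $\xi\cdot\eta$ on $\fa$, the map $\xi\mapsto X$ is then the first projection of an orthogonal decomposition $\fa\cong\s\oplus\C^{r-3}$. Put
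\[\hat\xi=\xi_\p+4X,\qquad\tau(\xi,\eta)=\la\hat\xi,\eta\ra.\]
In this basis one reads off $\tau(\xi,\eta)=2\,\xi\cdot\eta$ on $\fa$. Since $r-3\ge2$, the seven functions $X_i$, $Y_i$, $\xi\cdot\eta$ are algebraically independent on pairs of null vectors in $\fa$. By Lemma \ref{inv}, $\tau(\xi,\xi)$ is a polynomial in $X$ on $\cO$. It vanishes on the null cone of $\fa$, and hence on all of $\cO$.

Let $\cK$ be the $\s$-module of matrix valued polynomials $K(X,Y)$ of bidegree $(a-1,b-1)$ for which $\la K\xi_\p,\eta_\p\ra\in\cC+E$.

\begin{lemma}\label{restrict}
(i) The space $\cC\cap E$ consists of the $p(X^aY^b)$ with $p$ harmonic of degree $n$ on $\s$.

(ii) We have $\cK\subset\cK_1\oplus\cK_2$. Here $\cK_1$ is the irreducible module generated by $x^{a-1}y^{b-1}e$, and $\cK_2\subset\cK$ is either zero or irreducible with a highest weight vector
\[K^+=x^{a-1}y^{b-1}\,1+\mu\,x^{a-2}y^{b-1}[X,e]+\nu\,x^{a-1}y^{b-2}[Y,e],\qquad\mu,\nu\in\C.\]
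\end{lemma}
\begin{proof}
Write $K=K_0\,1+K'$ with $K'$ traceless. Then $K\in\cK$ means that
\begin{equation}\label{F}
F=t+K_0\,\tau(\xi,\eta)+\la K',[\xi,\eta]\ra\in\cC
\end{equation}
for some $t\in E$. Expand $F$ as in \eqref{formC}, with $\m$-invariant $\phi_{jl}$. On $\cO$ we have $\phi_{00}=p(X)$ and $\phi_{10}=p_1(X)$ for polynomials $p,p_1$ of degrees $n,n-1$.

On $\fa$, the polynomial $\phi_{00}$ is the harmonic projection of $p$. Thus
\[\phi_{00}(v^n)=\sum_j\gamma_j\,(v\cdot v)^j(\Delta^jp)(v_\s)\qquad(v\in\fa),\]
with $\gamma_0=1$ and all $\gamma_j\ne0$. For null $\xi,\eta\in\fa$ only $\phi_{00}$ contributes to \eqref{formC}, and polarization gives
\[t+2(\xi\cdot\eta)K_0=\sum_{j\le\min(a,b)}\gamma_j'\,(\xi\cdot\eta)^j(\Delta^jp)(X^{a-j}Y^{b-j}),\]
with $\gamma_0'=1$ and $\gamma'_j\ne0$. As $a,b\ge2$, we conclude that
\begin{equation}\label{tK}
t=p(X^aY^b),\qquad2K_0=\gamma_1'(\Delta p)(X^{a-1}Y^{b-1}),\qquad\Delta^2p=0.
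\end{equation}
If $K_0=0$, then $p$ is harmonic. Conversely, for harmonic $p$ the function $p(X^aY^b)$ is a combination of the $\la\zeta,\xi\ra^a\la\zeta,\eta\ra^b$ with $\zeta\in\s$ nilpotent, so it lies in $\cC$. This proves (i).

Suppose $K_0=0$. Subtracting $t$, we may assume $t=0$ and $\phi_{00}=0$. Differentiate \eqref{F} at a pair of null vectors of $\fa$, moving $\eta$ in the direction $[z,\eta]$ with $z\in\fa^-$. The derivative of $\la\xi,\eta\ra$ is zero, so
\[\la K',v\ra=\phi_{10}(\xi^{a-1}\eta^{b-1}v),\qquad v=[\xi,[z,\eta]].\]
Under $\fa^-\cong\fa$, the vector $v$ is proportional to $(\xi\cdot z)\eta+(\eta\cdot z)\xi-(\xi\cdot\eta)z$. For $\xi\cdot\eta\ne0$ it runs through all vectors of $\fa$ orthogonal to $\xi$ and $\eta$. For generic $\xi,\eta$ the component $v_\s$ is then arbitrary, because their components in $\C^{r-3}$ are independent. The harmonic projection of $p_1$ gives
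\[\la K',v_\s\ra=\sum_{j<\min(a,b)}\gamma''_j\,(\xi\cdot\eta)^j(\Delta^jp_1)(X^{a-1-j}Y^{b-1-j}v_\s),\]
with $\gamma''_0=1$ and $\gamma''_j\ne0$. Hence $\Delta p_1=0$ and $\la K',v_\s\ra=p_1(X^{a-1}Y^{b-1}v_\s)$. This means that $K\in\cK_1$.

So the equivariant map $K\mapsto K_0$ on $\cK$ has its kernel in $\cK_1$. By \eqref{tK}, its image lies in the irreducible module generated by $x^{a-1}y^{b-1}$. Let $\cK_2$ be an invariant complement to the kernel. In $\s\otimes S^{a-1}\s\otimes S^{b-1}\s$ the weights $2(n-1)$ and $2(n-2)$ have multiplicities $1$ and $3$. The highest weight vectors of weight $2(n-2)$ are therefore spanned by the two traceless expressions in $K^+$.
\end{proof}

\begin{lemma}\label{constant}
If $\cK_2\ne0$, then $\displaystyle\mu-\nu=-\frac{3(n-2)}{h^\vee+3n-3}$.
\end{lemma}
\begin{proof}
Take $K=K^+$ in \eqref{F}. By complete reducibility we may take $t$ and all $\phi_{jl}$ to be killed by $e$ and of weight $2(n-2)$. Then $\phi_{10}=0$, as $S^{n-1}\s$ has no such vector. Put $\psi=\phi_{00}-p(X)$. This is a polynomial on $\g$ which vanishes on $\cO$. By \eqref{formC} and \eqref{tK}, the functions $F-t$ and $\psi(\xi^a\eta^b)$ agree to first order at commuting pairs.

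We first compute the gradient of $\psi$ along $\cO$. Let $\xi,\eta'$ commute and span a plane in $\overline\cO$, and put $\eta=\xi+\epsilon\eta'$. Then $\tau(\xi,\eta)=0$, and polarizing \eqref{extremal} gives $[\xi,[z,\eta]]=\la z,\xi\ra\eta+\la z,\eta\ra\xi$ for all $z\in\g$. Differentiation in the direction $[z,\eta]$ yields
\begin{align*}
b\,\psi(\xi^a\eta^{b-1}[z,\eta])={}&x^{a-1}y^{b-1}\la\hat\xi,[z,\eta]\ra\\
&+x^{a-2}y^{b-2}\bigl(\mu\la z,\xi\ra y-\nu\la z,\eta\ra x\bigr)\la[X,e],Y\ra.
\end{align*}
We take the coefficient of $\epsilon$. The identity $\psi(\eta^{n-1}[z,\eta])=0$ shows that
\[(n-1)\psi(\xi^{n-2}\eta'[z,\xi])=-\psi(\xi^{n-1}[z,\eta']).\]
With $\chi=[[X,e],\xi]$ we have $\la\chi,[z,\eta']\ra=\la z,\xi\ra\la[X,e],\eta'\ra$. We obtain
\[\frac{ab}{n-1}\,\psi(\xi^{n-1}[z,\eta'])=\bigl\la x^{n-2}\hat\xi+(\mu-\nu)x^{n-3}\chi,\ [z,\eta']\bigr\ra.\]
The vectors $[z,\eta']$ span $\xi^\perp$. Indeed, for $\xi=e$ the possible $\eta'\in\g_1$ span $\g_1$, whose centralizer is $\C e$. Therefore
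\begin{equation}\label{grad}
\frac{ab}{n(n-1)}\nabla\psi(\xi)\equiv x^{n-2}\hat\xi+(\mu-\nu)x^{n-3}\chi\pmod{\C\xi}.
\end{equation}

Next we apply the Casimir operator. On maps $v:\cO\to\g$ put
\[\Omega v=2(n-1)v+\sum_i\bigl[z_i,\,dv([z^i,\xi])\bigr].\]
For a scalar function $g$ we have $\Omega(gv)=g\,\Omega v+[[\xi,\nabla g],v]$. By \eqref{extremal}, $\Omega$ preserves the maps with $v(\xi)\in\C\xi$, and it kills $\la\zeta,\xi\ra^{n-1}\zeta$ for $\zeta\in\cO$. Hence $\Omega\nabla\phi_{00}=0$. We evaluate the three contributions to this equation.

First, $\Omega\nabla p$ is the contraction of the Hessian of $p$ with the bilinear expression $[[\xi,s],s']+2\la s,\xi\ra s'$ in $s,s'\in\s$. This expression vanishes for nilpotent $s=s'$, so only the trace of the Hessian contributes. By \eqref{tK}, $\Delta p$ is a multiple of $x^{n-2}$. Thus $\Omega\nabla p$ is divisible by $x^{n-2}$.

Second, $[\xi,\hat\xi]=0$, because $\tau(\xi,\xi)$ vanishes on $\cO$. Hence
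\[[[\xi,e],\hat\xi]=[\xi,[e,\xi]+3[e,X]]=2x\xi+3\chi.\]
So $\Omega(x^{n-2}\hat\xi)\equiv3(n-2)x^{n-3}\chi$ modulo $x^{n-2}$.

Third, let $v=x^{n-3}\chi=[u,\xi]$, where $u=x^{n-3}[X,e]$ has degree $n-2$ and satisfies $\la u,\xi\ra=0$. Then
\[\Omega v=(2n-2+h^\vee)v+\sum_i[z_i,[u_i,\xi]],\qquad u_i=du([z^i,\xi]),\]
and differentiating $\la u,\xi\ra=0$ gives $\la u_i,\xi\ra=\la z^i,v\ra$. At a given point $\xi$, choose the bases adapted to the grading of an $\mathfrak{sl}(2)$-triple $(\xi,h',f')$. The vector $v$ lies in positive degrees, and $[u_i,\xi]\equiv-\la u_i,\xi\ra h'$ modulo positive degrees. Only the $z^i$ of negative degree and $z^i=h'$ contribute. Modulo $\C\xi$, degree $-2$ gives zero, degree $-1$ gives $v$, and $h'$ gives $(n-2)v$. Thus $\Omega v\equiv(h^\vee+3n-3)v$.

Together with \eqref{grad}, this shows that
\[\bigl(3(n-2)+(h^\vee+3n-3)(\mu-\nu)\bigr)\,\chi\wedge\xi=0\]
wherever $x=0$ on $\cO$. At a point with $X=h$ we have $x=0$ and $\chi_\s=-4e$, so $\chi\wedge\xi\ne0$.
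\end{proof}

\begin{lemma}\label{dimtwo}
For $|\delta|\le1$, the space $\{t\in E_\delta\mid\cD t\in\cK\}$ has dimension at most $2$.
\end{lemma}
\begin{proof}
Consider the equivariant operators
\[\partial_XK=\sum_i\frac{\partial K}{\partial X_i}\,s_i,\qquad\partial_YK=\sum_js_j\frac{\partial K}{\partial Y_j}.\]
The relations $s_is_j+s_js_i=\delta_{ij}$ and $h^2=1$ imply
\begin{equation}\label{compat}
\tr(h\,\partial_X\cD t)=\tr(h\,\partial_Y\cD t)=0.
\end{equation}
Both operators kill $\cK_1$, since $e^2=0$. Using $eXe=xe$ and $\sum s_ies_i=-e/2$, we find
\begin{align*}
\partial_XK^+&=\bigl(a-1-a\mu-(a-1)\nu\bigr)\,x^{a-2}y^{b-1}e,\\
\partial_YK^+&=\bigl(b-1+(b-1)\mu+b\nu\bigr)\,x^{a-1}y^{b-2}e.
\end{align*}
If both coefficients were zero, we would have
\[\mu=\frac{(a-1)(2b-1)}{n-1}>0,\qquad\nu=-\frac{(b-1)(2a-1)}{n-1}<0,\]
contrary to Lemma \ref{constant}. So if $\cK_2\ne0$, one of the operators maps it isomorphically onto the module generated by some $x^iy^je$ with $i+j=n-3$.

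Put $\zeta=e+\epsilon h-\epsilon^2f$. The vector of weight $2\delta$ in that module is the coefficient of $\epsilon^{n-2-\delta}$ in $\la\zeta,X\ra^i\la\zeta,Y\ra^j\zeta$. Its $h$-component is non-zero, because $|\delta|\le1\le n-3$. Hence \eqref{compat} forces $\cD t\in\cK_1$, and $\cK_1$ has a one-dimensional space of weight $2\delta$.

It remains to bound the kernel of $\cD$. After the substitution $Y\mapsto hYh$, which preserves weights, $\cD t=0$ becomes $\sum s_js_i\,\partial^2t/\partial X_i\partial Y_j=0$. The traceless part says that $\partial^2t/\partial X_i\partial Y_j$ is symmetric in $i,j$, so that $t=p(X^aY^b)$. The trace says that $\Delta p=0$. Harmonic polynomials of a given degree in three variables have one-dimensional weight spaces.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crossing}]
Fix $\delta=c-d$. By Lemma \ref{fusion}, $\Sigma$ embeds in $E_\delta\oplus E_\delta$, and its elements $(t_c,t'_c)$ satisfy
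\[t_c-t'_c+c^{-1}(Jt_c-J't'_c)+O(c^{-2})(t_c,t'_c)\in\cC.\]
Suppose that $\dim\Sigma\ge4$ for infinitely many $c$. By compactness of the Grassmannian, some sequence of four-dimensional spaces of solutions converges to a space $\Sigma_\infty$. Each $(t,t')\in\Sigma_\infty$ is a limit of solutions, so $t-t'\in\cC\cap E_\delta$. By Lemma \ref{restrict}(i) this space has dimension at most $1$.

If $t=t'$, we multiply the relation by $c$ and pass to the limit modulo $\cC+E$. This gives $Jt-J't\in\cC+E$, that is, $\cD t\in\cK$. Lemma \ref{dimtwo} now yields $\dim\Sigma_\infty\le3$, a contradiction.
\end{proof}

\section{The simple higher-spin algebras}\label{class}

\begin{theorem}\label{main}
Let $\g$ be a complex simple Lie algebra, not of type $A$ or $G_2$. Let $L$ be a simple higher-spin algebra over $\g$ with $L_k\ne0$ for some $k\ge2$. Then $L$ is isomorphic, by a map fixing $\g$, to exactly one of
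\[\mathfrak{sl}_N(A),\qquad\mathfrak o_N(A),\qquad\mathfrak{sp}_{2N}(A)\qquad(N\ge1).\]
All these algebras are simple.
\end{theorem}

We keep the hypotheses of the theorem throughout this section.

\begin{lemma}\label{infinite}
The algebra $L$ is infinite dimensional.
\end{lemma}
\begin{proof}
There is a node $j$ of the Dynkin diagram with $\theta=\omega_j$ and $\alpha_j$ long, except in type $C$, where $\theta=2\omega_j$. All highest weights in $L$ are multiples of $\omega_j$.

Suppose that $L$ is classical, with natural module $R$. Let $V(\lambda)$ be a non-trivial $\g$-constituent of $R$. We show that $\lambda(h)=1$. Then the eigenvalues of $h$ on $L$ are at most $2$, which excludes $V_k$ for $k\ge2$.

If $L$ is $\mathfrak{sl}(R)$ or $\mathfrak{sp}(R)$, it contains $V(\lambda+\lambda^*)$ or $V(2\lambda)$. So $\lambda=q\omega_j$ is self-dual, and all non-trivial constituents of $S^2V(\lambda)$ occur in $L$. For $q\ge2$ these include $V(2\lambda-2\alpha_j)$, which is not allowed. The case $V(\lambda)=\g$ is not allowed either. This leaves the natural module in type $C$, for which $\lambda(h)=1$.

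If $L=\mathfrak{so}(R)$, it contains $V(2\lambda-\alpha_i)$ whenever $\la\lambda,\alpha_i^\vee\ra>0$. For each such $i$, the only neighbour of $i$ must be $j$. Hence $\lambda=\omega_i$ with $i\ne j$, and $2\lambda-\alpha_i=-\la\alpha_i,\alpha_j^\vee\ra\omega_j$. This multiple of $\theta$ can only be $\theta$ itself, so $\lambda(h)=1$.

Now suppose that $L$ is exceptional. Then $\tr_L(\ad z)^4$ is proportional to $\la z,z\ra^2$ on $\g$. For $\g=\mathfrak{sp}(W)$, the generating function for the characters of $S^qW$ gives
\[\sum_qt^q\tr_{S^qW}z^4\equiv(1-t)^{-\dim W}\sum_{i\ge1}i^3t^i\,\tr_Wz^4\pmod{\la z,z\ra^2}.\]
The coefficients with $q\ge1$ are positive, so this case is impossible. Among the other $\g$, only $\mathfrak{so}(7)$ has $\dim V_2\le248$. There $\dim V_2=168$, so $L=E_8$ would consist of $V_2$, of $q\in\{1,2,3\}$ copies of $V_1$ and of trivial modules. The Dynkin index of the embedding would be $\tr_L(\ad h)^2/120=(384+20q)/120$, which is not an integer.
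\end{proof}

We use the following consequence of Cartan's classification of infinite primitive Lie algebras; see \cite{GQS,Gu}. Let $\mathfrak k$ be a maximal subalgebra of finite codimension in an infinite dimensional simple complex Lie algebra $L$, and put $R=L/\mathfrak k$. Then the image of $\mathfrak k$ in $\mathfrak{gl}(R)$ is $\mathfrak{gl}(R)$, $\mathfrak{sl}(R)$, $\mathfrak{sp}(R)$ or $\mathfrak{csp}(R)$, or else, in the contact case, it preserves a hyperplane.

\begin{lemma}\label{generate}
(i) If $x\in L$ satisfies $[x,L_k]=0$ for all large $k$, then $x=0$.

(ii) The space $L_{\ge2}=\bigoplus_{k\ge2}L_k$ generates $L$.
\end{lemma}
\begin{proof}
Since $[L_a,L_k]\subset L_{\ge k-a}$, the elements in (i) form an ideal. By Lemma \ref{infinite} it does not contain $\g$, so it is zero.

Let $L'$ be the subalgebra generated by $L_{\ge2}$. It is an ideal in the subalgebra $L'+L_0+\g$, so it suffices to show that the latter is $L$. Otherwise it lies in a maximal subalgebra $\mathfrak k$, and $R=L/\mathfrak k$ is a finite sum of copies of $\g$. Such a module has no invariant hyperplane. Hence $\mathfrak{sl}(R)$ or $\mathfrak{sp}(R)\cong S^2R$ is a subquotient of the $\g$-module $L$. Both contain every non-trivial constituent of $S^2\g$, which is impossible.
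\end{proof}

The next lemma extracts an associative algebra from the action of $L$ on its own components of high spin.

\begin{lemma}\label{psi}
There are a unital algebra $\cB$ with involution and injective linear maps $\rho:M_k\to\cB$, with $\rho(m)^*=(-1)^{k+1}\rho(m)$, such that $\Psi(u\otimes m)=u\otimes\rho(m)$ satisfies $\Psi(z)=z\otimes1$ for $z\in\g$ and
\[\Psi[x,y]=[\Psi x,\Psi y]\qquad(x\in L_a,\ y\in L_b,\ 2\le a<b).\]
\end{lemma}
\begin{proof}
On each non-zero $\cH_a^{d,c}$ choose a functional $\pi$ with $\pi(\ell_a^{d,c})=1$, as Theorem \ref{nonzero} allows. For $m\in M_a$, the component $L_c\to L_d$ of the bracket with $V_a\otimes m$ is an element of $\cH_a^{d,c}\otimes\Hom(M_c,M_d)$. Applying $\pi$ gives $\lambda^{d,c}(m)\in\Hom(M_c,M_d)$, which we take to be zero if $\cH_a^{d,c}=0$. Let
\[\cB_0=\prod_{i\ge1}\mathrm{End}(M_i\oplus M_{i+1})\Big/\bigoplus_{i\ge1}\mathrm{End}(M_i\oplus M_{i+1}).\]
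This algebra is non-zero by Lemma \ref{infinite}. Define $\rho(m)\in\cB_0$ by the block matrices
\[\tfrac12\bigl(\lambda^{d,c}(m)\bigr)_{d,c\in\{i,i+1\}}.\]
For $z\in\g$ and $v\in V_c$ we have $[z,v]=2(z\star v)_c$. Hence $\Psi(z)=z\otimes1$.

Let $m\in M_a$ and $m'\in M_b$ with $a,b\ge2$, and let $c,d\in\{i,i+1\}$ with $i$ large. Take $x=u\otimes m$ and $y=v\otimes m'$. The component $L_c\to L_d$ of the identity $\ad[x,y]=\ad x\ad y-\ad y\ad x$ defines an element of $\Sigma\otimes\Hom(M_c,M_d)$. It has the form of Theorem \ref{crossing}, with $\alpha,\beta,\gamma\in\Hom(M_c,M_d)$. For $k=i,i+1$ this gives
\begin{align*}
\lambda^{d,k}(m)\lambda^{k,c}(m')&=\alpha+(-1)^{b+c-k}\gamma,\\
\lambda^{d,k}(m')\lambda^{k,c}(m)&=\beta+(-1)^{b+k-d}\gamma.
\end{align*}
On summing over $k$, the term $\gamma$ cancels. So the $(d,c)$ blocks of $\rho(m)\rho(m')$ and $\rho(m')\rho(m)$ are $\alpha/2$ and $\beta/2$. The formula for $S_s$ shows that the $V_s$-component of $\Psi[x,y]$ has $(d,c)$ block
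\[(u\star v)_s\otimes\tfrac12\bigl(\alpha-(-1)^{a+b-s}\beta\bigr),\]
unless $s=0$ and $c\ne d$, in which case the block is zero. By \eqref{comm}, $\Psi[x,y]$ is therefore obtained from $[\Psi x,\Psi y]$ by deleting the off-diagonal blocks of the $V_0$-component. For $a\ne b$ there is no such component.

The kernel of $\Psi$ is the sum of its intersections with the $L_a$. For $a\le1$, Theorem \ref{nonzero} shows that $\rho(m)$ determines the action of $V_a\otimes m$ on $L_k$ for large $k$. Hence $\ker\Psi\subset L_{\ge2}$ by Lemma \ref{generate}(i). The previous paragraph, including the case $a=b$, now shows that $\ker\Psi$ is stable under $\ad L_{\ge2}$. By Lemma \ref{generate}(ii) it is an ideal, and so it is zero.

Finally we take $\cB=\cB_0\oplus\cB_0^{op}$ with the exchange involution, and replace $\rho(m)$ by $(\rho(m),(-1)^{k+1}\rho(m))$ for $m\in M_k$. By \eqref{comm} this preserves the bracket relation.
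\end{proof}

\begin{lemma}\label{cover}
There are a unital algebra $B$ with involution, a Lie algebra $\tilde L=\bigoplus V_k\otimes B_k$ of skew elements of $A\otimes B$ containing $\g\otimes1$, and a surjective homomorphism $\varpi:\tilde L\to L$ which fixes $\g$ and has its kernel in $V_0\otimes B_0$. The terms with $k\ge1$ generate $\tilde L$, and the $B_k$ with $k\ge1$ generate $B$.
\end{lemma}
\begin{proof}
Consider the pairs $(x,\tilde x)\in L\oplus(A\otimes\cB)$ such that
\begin{equation}\label{graph}
\Psi[x,y]=[\tilde x,\Psi y]\quad\mbox{for all $y\in L_k$ with $k$ large.}
\end{equation}
They form a Lie algebra. It contains $(x,\Psi x)$ for $x\in\g+L_{\ge2}$, and we let $\tilde L$ be the subalgebra generated by these pairs. By Lemma \ref{generate} and the injectivity of $\Psi$, the first projection $\varpi$ is onto and the second is injective. So we may view $\tilde L=\bigoplus V_k\otimes B_k$ inside $A\otimes B$, where $B\subset\cB$ is generated by the $B_k$ with $k\ge1$. Put
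\[Z=\{z\in B\mid z\rho(M_k)=\rho(M_k)z=0\mbox{ for all large }k\}.\]

Let $m\in B_a$ with $a\ge1$, and let $m'\in\rho(M_k)$ with $k$ large. By Theorem \ref{nonzero}, the components of \eqref{graph} in $V_k$ and $V_{k+1}$ show that both $mm'+m'm$ and $mm'-m'm$ lie in $\rho(M_k)+\rho(M_{k+1})$. Hence $Z$ is an ideal of $B$, stable under the involution. If $V_a\otimes m\subset\ker\varpi$, the same components show that $m\in Z$. Conversely, $\tilde L\cap(A\otimes Z)\subset\ker\varpi$ by \eqref{graph} and Lemma \ref{generate}(i). It remains to replace $B$ by $B/Z$ and $\tilde L$ by its image.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{comm} and Theorem \ref{nonzero},
\begin{equation}\label{closure}
mm'-(-1)^{a+b-s}m'm\in B_s\qquad(m\in B_a,\ m'\in B_b,\ |a-b|\le s\le a+b).
\end{equation}
The sign and the inequalities persist when $(a,s)$ is replaced by $(a+2,s+2)$. Hence
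\[I=\bigoplus_kV_k\otimes(B_k\cap B_{k+2})\]
is an ideal of $\tilde L$.

By Lemma \ref{generate}(ii), $\g\otimes1$ lies in the Lie algebra generated by the terms with $k\ge2$. So there are $m\in B_a$ and $m'\in B_b$ with $a,b\ge2$ and $mm'\ne0$. One of $mm'\pm m'm$ is then a non-zero element of $B_s\cap B_{s+2}$, with $s=a+b-2$ or $s=a+b-3$. Since $s\ge1$, we get $\varpi(I)\ne0$ and hence $\varpi(I)=L$. Therefore $B_k\subset B_{k+2}$ for all $k\ge1$.

In particular $1\in B_b$ for every odd $b$. Taking $m'=1$ in \eqref{closure} shows that $B_a=B_1$ for odd $a$, and that $B_a=B_2$ for even $a\ge2$. By \eqref{closure} again, $B_1+B_2$ is closed under multiplication. Thus $B^+=B_1\cong M_1$ and $B^-=B_2\cong M_2$. So $B$ is finite dimensional and $\tilde L=L(B)$.

A non-zero ideal $B'$ of $B$, stable under the involution, gives an ideal $\tilde L\cap(A\otimes B')$ with non-zero image in $L$. That ideal contains $\g\otimes1$, so $B'=B$. Hence $L(B)$ is one of the algebras \eqref{list}.

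Finally, let $\bigoplus V_k\otimes I_k$ be an ideal in any of these algebras. Brackets with $V_b\otimes1$ for odd $b$ show that, for $k\ge1$, $I_k$ depends only on the parity of $k$. By \eqref{comm}, $I_1+I_2$ is then an ideal of $B$, stable under the involution. If it equals $B$, the Lie ideal is everything. If it is zero, then $I_0$ is central in $B$ and lies in $[B,B]$, so $I_0=0$. Thus $L(B)$ is simple and $\varpi$ is an isomorphism. The pairs $(\dim B^+,\dim B^-)$ distinguish the algebras in the list.
\end{proof}

\section{Higher-spin symmetries of anti-de Sitter space}\label{ads}

For $\g=\mathfrak{so}(D+1)$, Theorem \ref{main} applies when $D=4$ or $D\ge6$. The algebras $\C\oplus\mathfrak{sl}_N(A)$, $\mathfrak o_N(A)$ and $\mathfrak{sp}_{2N}(A)$ are the complexifications of the bosonic algebras of types $hu$, $ho$ and $husp$ in \cite{KV,Va2}. In applications one usually has an invariant form rather than simplicity. The following statements cover that situation, for every $\g$ as in Theorem \ref{main}.

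\begin{corollary}\label{reductive}
Let $L$ be a higher-spin algebra over $\g$ in which every ideal has a complementary ideal. Then $L$ is the direct sum of finitely many algebras \eqref{list} and a finite dimensional reductive Lie algebra involving only $V_0$ and $V_1$.
\end{corollary}
\begin{proof}
The adjoint module is semisimple, so $L$ is a direct sum of ideals which are simple or one-dimensional. The subalgebra $\g$ projects non-trivially to finitely many of them. Each of those is a simple higher-spin algebra over the image of $\g$, and the others lie in the finite dimensional space $L_0$. Now apply Theorem \ref{main}.
\end{proof}

The hypothesis holds, for instance, if $L$ has a positive definite hermitian form for which $\ad L$ and $\ad\g$ are closed under taking adjoints.

\begin{corollary}\label{unique}
Let $L$ be a higher-spin algebra over $\g$ with a non-degenerate invariant symmetric form. Assume that $\dim M_k\le1$ for all $k$, and that $M_k\ne0$ for some $k\ge2$. Then, up to a central direct summand of dimension at most one, $L$ is one of the two subalgebras
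\[\mathfrak o_1(A)=\bigoplus_{k\ \mathrm{odd}}V_k,\qquad\mathfrak{sl}_1(A)=\bigoplus_{k\ge1}V_k\]
of $A$ with the commutator bracket.
\end{corollary}
\begin{proof}
The $L_k$ are mutually orthogonal, and the form is non-degenerate on each of them. Every ideal is a sum of some of the $L_k$, so its orthogonal space is a complementary ideal. Corollary \ref{reductive} applies, and only these two algebras in \eqref{list} are multiplicity free.
\end{proof}

These are the hypotheses of \cite{BPST}, without the assumption on traces. Corollary \ref{unique} therefore proves their conjecture for $D\ge7$ and gives the same answer for $D=6$. For $D=4$ it recovers the known uniqueness \cite{FV,BPST}, which Theorem \ref{main} extends to arbitrary finite multiplicities.

Some non-degeneracy is necessary. The Poisson algebra $\C[\cO]$ has the same decomposition under $\g$ as $A$, but it has the ideals $\bigoplus_{k\ge q}V_k$ for $q\ge1$.

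We have not treated superalgebras, fields of mixed symmetry, or the types $A$ and $G_2$. In type $A$, which includes $AdS_5$, the Joseph ideal is replaced by a one-parameter family of ideals \cite{AB}. Each of them contributes solutions of $S=T-U$, and some have finite dimensional quotients involving higher Cartan powers. Both Theorem \ref{crossing} and the list \eqref{list} would therefore have to be enlarged, and we leave the classification in that case open.

\end{document}
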